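\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Simple FPT Approximation for Fair $k$-Min-Sum-Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-min-sum-radii ($k$-MSR) clustering under mergeable constraints.
The task is to split $n$ points of a metric space into at most $k$ clusters of
least total radius, subject to a constraint that survives when clusters are
united. Proportional fairness and uniform lower bounds are examples.

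Carta et al.\ gave an FPT $(6-\frac3k+\eps)$-approximation for this problem,
and Grandoni, Gupta and Yadav later reached the factor $2+\eps$. We give a
simpler proof of both guarantees. The algorithm takes any remaining point,
removes a ball around it, and repeats, trying radii from a coarse grid. The
analysis is one observation: if the ball cuts an optimal cluster, then growing
it by that cluster's diameter absorbs the cluster for good. This yields a
deterministic $(2+\eps)$-approximation in time $(O(1/\eps))^k\cdot\poly(n)$.
\end{abstract}

\section{Introduction}

Center-based clustering asks for a partition of $n$ points from a metric space
into at most $k$ clusters, each served by one center. The \emph{$k$-center}
objective measures a solution by its largest radius. The
\emph{$k$-min-sum-radii} objective ($k$-MSR), which is our subject, adds up the
radii of all clusters.

In the fair clustering model of Chierichetti et al.~\cite{CKLV17}, points have
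colors, and each cluster has to reflect the color proportions of the input. A
point can then no longer be handed to whichever center is near, since moving it
may spoil two clusters. It is always safe, however, to unite two fair clusters.
Constraints with this property are called \emph{mergeable}~\cite{AS21}.

\paragraph*{FPT Approximation}
Carta, Drexler, Hennes, R\"osner and Schmidt~\cite{CDHRS24} showed that
mergeability allows a constant factor in FPT time with parameter $k$. Their main
theorem gives a $(6-\frac3k+\eps)$-approximation in time
$O((k\log_{1+\eps}(k/\eps))^k\cdot\poly(n))$, provided that $k$-center under
the same constraint has a constant-factor approximation.
Table~\ref{tab:results} shows the later improvements.

\begin{table}[ht]
\centering
\caption{FPT approximations for $k$-MSR with mergeable constraints in general
metrics, for $\eps\le1$. Factors polynomial in $n$ are omitted.}
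\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
 & Factor & Running time\\
\midrule
Carta et al.~\cite{CDHRS24} & $6-\frac3k+\eps$ & $(k\log_{1+\eps}(k/\eps))^k$\\
Bandyapadhyay, Chen~\cite{BC25} & $4+\eps$ & $2^{O((k/\eps)\log^2(k/\eps))}$\\
Gadekar~\cite{Gad26} & $\frac83+\eps$ & $2^{O(k\log(k/\eps))}$\\
Grandoni, Gupta, Yadav~\cite{GGY26a} & $2+\eps$ & $(O(1/\eps))^k$, randomized\\
 & & $(O(k/\eps))^k$, deterministic\\
Theorem~\ref{thm:main} & $2+\eps$ & $(O(1/\eps))^k$, deterministic\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Our Results}
We give a short, self-contained proof of the following.
\begin{itemize}
\item Under every mergeable constraint, $k$-MSR has a deterministic
$(2+\eps)$-approximation with running time $(O(1/\eps))^k\cdot\poly(n)$
(Theorem~\ref{thm:main}).
\item The main theorem of~\cite{CDHRS24} follows, with its factor and its
running time, and without its assumption on $k$-center
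(Corollary~\ref{cor:original}).
\end{itemize}
The factor $2+\eps$ is due to~\cite{GGY26a}. To our knowledge, the proof and
the single-exponential deterministic running time are new.

\paragraph*{Main Technical Contribution}
The earlier proofs follow two routes. The first~\cite{CDHRS24,BC25,Gad26}
guesses approximate optimal radii and builds overlapping balls such that every
optimal cluster lies in one of them. A further stage, with its own analysis and
its own loss, turns this cover into a feasible partition.

The second route~\cite{GGY26a} is the closest to ours and the simplest we know
of. It passes through the sum-of-diameters problem, for which it proves more
than we do, namely an approximation scheme. It cuts the point set at a random
distance from one end of a diametral pair, recurses on both sides, and
distributes the $k$ clusters between the sides by a $(\min,+)$-convolution. The
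analysis bounds the probability of success. The deterministic version adds a
preprocessing of the metric and a derandomization.

In our algorithm every ball is a final cluster from the moment it is removed.
So there are no overlaps to resolve, no two-sided recursion, no budget of
clusters to distribute, and no probabilities. The entire structural argument is
the proof of Lemma~\ref{lem:carve}.

\paragraph*{More Insight into the Scheme}
Without constraints there is a well-known greedy
method~\cite{BLS23,CXXZ24}: take an uncovered point, guess the radius $r$ of
its optimal cluster, and remove the ball of radius $2r$ around the point. Under
fairness constraints this fails, because the ball may slice off part of another
optimal cluster. Our remedy is to let the ball keep growing until it cuts no
optimal cluster. Each cluster that forces it to grow adds its diameter to the
radius and is never cut again, so the total growth is at most twice the
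optimum. The algorithm need not know which clusters caused the growth. It only
guesses the final radii.

\paragraph*{Related Work}
The ingredients have precedents. Grandoni et al.~\cite{GGY26a} obtain
feasibility from ball cuts that avoid all optimal clusters, as we do. For
unconstrained $k$-MSR they also grow ``defensive'' balls and charge the growth
to absorbed optimal clusters. Those balls grow when they contain an optimal
\emph{center}, so they may still cut optimal clusters. Enlarging a ball to
swallow an optimal cluster also occurs in~\cite{CDHRS24,BC25,Gad26}. Carving
out balls that cut few optimal clusters was used for $k$-MSR by Gibson et
al.~\cite{GKKPV08}. Rounding to multiples of about $\eps\,\OPT/k$ is standard,
and Banerjee et al.~\cite{BBGH25} count rounded radii by their sum as we do.
For unconstrained $k$-MSR, a randomized polynomial-time approximation scheme is
now known~\cite{GGY26b}.

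\section{Getting Started}

\paragraph*{Defining the $k$-MSR Problem}
The input is a set $P$ of $n$ points, a metric $d$ on $P$, and an integer $k$
with $1\le k\le n$. A \emph{clustering} is a partition of $P$ into at most $k$
non-empty clusters $C_i$, each with a center $c_i\in P$. The radius of $C_i$ is
$\max_{x\in C_i}d(c_i,x)$, and the \emph{cost} of the clustering is the sum of
its radii. A constraint declares some clusterings \emph{feasible}, and we seek
a feasible clustering of least cost.

\paragraph*{Mergeable Constraints}
\begin{definition}\label{def:mergeable}
A constraint is \emph{mergeable} if feasibility is preserved whenever two
clusters are replaced by their union, with any point of the union as its
center.
\end{definition}

We adopt two conventions on which the proof in~\cite{CDHRS24} also relies.
First, feasibility can be tested in polynomial time. Second, the two clusters
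in Definition~\ref{def:mergeable} may coincide, that is, any point of a cluster
may serve as its center. The latter is automatic for fairness and uniform lower
bounds, which do not refer to centers.

We assume that a feasible clustering exists and fix an optimal one. It has
clusters $C_j^*$, centers $c_j^*$, radii $r_j^*$ and cost $\OPT=\sum_j r_j^*$.

\subsection{Guessing the Scale of the Optimum}

\begin{lemma}\label{lem:scale}
The set $\mathcal L=\{m\cdot d(x,y)\mid x,y\in P,\ m\in\{1,\dots,k\}\}$
contains a number $L$ with $L\le\OPT\le 2L$.
\end{lemma}
\begin{proof}
If $\OPT=0$, take $x=y$. Otherwise the largest optimal radius $r$ is a positive
distance between two points of $P$, and $r\le\OPT\le kr$. Take
$L=\lfloor\OPT/r\rfloor\cdot r$.
\end{proof}

\section{Algorithm for $k$-Min-Sum-Radii with Mergeable Constraints}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
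For every $\eps>0$, there is a deterministic $(2+\eps)$-approximation algorithm
for $k$-MSR with mergeable constraints that runs in time
$\bigl(e\,(2+4/\eps)\bigr)^k\cdot\poly(n)$.
\end{theorem}

\subsection{Selection of Centers and Radii}

Fix any order of $P$. Algorithm~\ref{alg:carve} removes up to $k$ balls whose
radii are prescribed multiples of a step size $\delta$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Carve}$(\delta,t)$}\label{alg:carve}
\KwIn{Step size $\delta\ge0$, tuple $t=(t_1,\dots,t_k)$ of non-negative integers}
$Q\gets P$\;
\For{$i=1,\dots,k$}{
  $c_i\gets$ the first point of $Q$\;
  $C_i\gets\{x\in Q\mid d(c_i,x)\le t_i\delta\}$\;
  $Q\gets Q\setminus C_i$\;
  \lIf{$Q=\emptyset$}{\Return $C_1,\dots,C_i$ with centers $c_1,\dots,c_i$}
}
\Return ``fail''\;
\end{algorithm}

\begin{lemma}\label{lem:carve}
Let $\delta\ge0$, and for each optimal cluster $C_j^*$ let $w_j\ge0$ be an
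integer with $w_j\delta\ge2r_j^*$. Then there is a tuple $t$ with
$\sum_it_i\le\sum_jw_j$ for which \textsc{Carve}$(\delta,t)$ returns a feasible
clustering.
\end{lemma}
\begin{proof}
We start with $t=(0,\dots,0)$ and settle $t_i$ in round $i$, maintaining that
$Q$ is a union of optimal clusters. The rule in round $i$ is:
\begin{quote}
As long as some optimal cluster $C_j^*$ has points both inside and outside the
ball $C_i$, increase $t_i$ by $w_j$.
\end{quote}
Such a cluster meets $Q$ and hence lies in $Q$. It has a point within distance
$t_i\delta$ of $c_i$, and its diameter is at most $2r_j^*\le w_j\delta$. So
after the increase, all of $C_j^*$ is inside $C_i$. It stays there and leaves
$Q$ at the end of the round. Thus each optimal cluster causes at most one
increase in the entire run. This shows that the rule terminates and that
$\sum_it_i\le\sum_jw_j$.

When the rule stops, $C_i$ is a union of optimal clusters, and so is
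$Q\setminus C_i$. Since $c_i\in C_i$, every round removes at least one optimal
cluster, so $Q$ is empty after at most $k$ rounds. The returned clustering
arises from the optimal one by merging, and is therefore feasible.
\end{proof}

\subsection{Finding the Solution}

The complete algorithm tries all step sizes and tuples from a short list.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Mergeable-MSR}}\label{alg:main}
\ForAll{$L\in\mathcal L$ and $t\in\mathbb Z_{\ge0}^k$ with $\sum_it_i\le(1+4/\eps)k$}{
  run \textsc{Carve}$(\eps L/k,\,t)$\;
}
\Return the cheapest feasible clustering found\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ from Lemma~\ref{lem:scale} and let $\delta=\eps L/k$. If $\OPT=0$,
then Lemma~\ref{lem:carve} with all $w_j=0$ shows that $t=(0,\dots,0)$ gives a
feasible clustering of cost $0$. Otherwise $\delta>0$, and the lemma with
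$w_j=\lceil2r_j^*/\delta\rceil$ gives a tuple $t$ that yields a feasible
clustering and satisfies
\[
\sum_i t_i\;\le\;\frac{2\,\OPT}{\delta}+k .
\]
As $\OPT\le2L$, the right-hand side is at most $(1+4/\eps)k$, so
Algorithm~\ref{alg:main} tries this tuple. As $L\le\OPT$, the clustering costs
at most
\[
\sum_i t_i\delta\;\le\;2\,\OPT+\eps L\;\le\;(2+\eps)\,\OPT .
\]

For the running time, let $N=\lfloor(1+4/\eps)k\rfloor$. The number of tuples
is
\[
\binom{N+k}{k}\le\Bigl(\frac{e(N+k)}{k}\Bigr)^k\le\bigl(e\,(2+4/\eps)\bigr)^k .
\]
There are at most $kn^2$ values of $L$, and each call of \textsc{Carve} takes
time $O(kn)$ and is followed by at most one feasibility test.
\end{proof}

The main theorem of~\cite{CDHRS24} is a special case.

\begin{corollary}\label{cor:original}
For every $\eps>0$, $k$-MSR with mergeable constraints can be approximated
within a factor of $6-\frac3k+\eps$ in time
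$O((k\log_{1+\eps}(k/\eps))^k\cdot\poly(n))$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main} with accuracy $1$. The factor is $3\le6-\frac3k$,
and the time is $(6e)^k\cdot\poly(n)\le17^k\cdot\poly(n)$. If
$k\ge\max\{17,\eps(1+\eps)\}$, then $\log_{1+\eps}(k/\eps)\ge1$, and so
$17^k\le(k\log_{1+\eps}(k/\eps))^k$. For smaller $k$, the term $17^k$ is
bounded by a constant, which is absolute for $\eps\le1$.
\end{proof}

\subsubsection{Fairness and Uniform Lower Bounds}

Let $\Gamma_1,\Gamma_2,\ldots\subseteq P$ be the color classes. Proportional
fairness asks that $\alpha_h|C|\le|C\cap\Gamma_h|\le\beta_h|C|$ for every
cluster $C$ and every color $h$, where $\alpha_h$ and $\beta_h$ are given.
Exact fairness, including the 1:1 case, is the choice
$\alpha_h=\beta_h=|\Gamma_h|/n$. A uniform lower bound asks that $|C|\ge\ell$.
These inequalities are easy to test and are preserved under disjoint unions. So
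Theorem~\ref{thm:main} also covers the two special cases for which
\cite{CDHRS24} obtains the factor $3+\eps$ by separate flow arguments.

\begin{corollary}
For $0<\eps\le1$, $k$-MSR with proportional fairness, with uniform lower
bounds, or with both has a deterministic $(2+\eps)$-approximation running in
time $(O(1/\eps))^k\cdot\poly(n)$.
\end{corollary}

\end{document}
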